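\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\xb}{\mathbf{x}}

\begin{document}

\title[Multiplicatively dependent vectors]{Elementary bounds on the
covering radius of multiplicatively dependent vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the bounds of Konyagin, Sha, Shparlinski and
Stewart on the covering radius of multiplicatively dependent vectors,
over $\Z$ and over imaginary quadratic rings of integers. The lower
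bounds come from Cramer's rule, in place of linear forms in logarithms.
The upper bounds come from groups with explicit generators. In dimension
at least three the resulting estimates are also sharper.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix an integer $n\ge 2$. Non-zero complex numbers $v_1,\ldots,v_n$ are
called \emph{multiplicatively dependent} if
$$
v_1^{k_1}\cdots v_n^{k_n}=1
$$
for some integers $k_1,\ldots,k_n$, not all zero. For $S\subseteq\C$, the
vectors in $S^n$ with this property form a set $\cM_n(S)$.

Pappalardi, Sha, Shparlinski and Stewart~\cite{PSSS} counted such vectors
with algebraic coordinates of bounded height. Later counting results
concern vectors on a hyperplane (see~\cite{AIS}) and consecutive triples
(see~\cite{SS}). Konyagin, Sha, Shparlinski and Stewart~\cite{KSSS} asked
how far a point can be from $\cM_n(S)$. They gave a sufficient condition
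for $\cM_n(S)$ to be dense, and they determined the size of the largest
holes in $\cM_n(\Z)$ up to logarithmic factors. Stewart~\cite{St} then
found holes near every point with coordinates of comparable size, in the
setting of algebraic numbers of bounded degree and height.

Our purpose is to give a simple, self-contained proof of the theorem on
$\cM_n(\Z)$, namely~\cite[Theorem~1.7]{KSSS}, and of its imaginary
quadratic analogue~\cite[Theorem~1.8]{KSSS}. The two density theorems
of~\cite{KSSS} take only a few more lines, so we include them.

We write $U\ll V$, $V\gg U$ or $U=O(V)$ when $|U|\le cV$, where $c>0$
depends at most on $n$ and on the field $K$ introduced below.

\subsection{Density}

The following statement combines Theorems~1.1 and~1.4 of~\cite{KSSS}.

\begin{theorem}\label{thm:dense}
Let $F$ be $\R$ or $\C$, and let $S$ be dense in $F$. Suppose that
$\alpha^a\in S$ for all non-zero $\alpha\in S$ and all non-zero
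$a\in\Z$. Then $\cM_n(S)$ is dense in $F^n$ for every $n\ge2$.
\end{theorem}

\subsection{Covering radius}

Throughout, $K\subset\C$ is an imaginary quadratic field, $\cO_K$ is its
ring of integers, and $\|\cdot\|$ is the Euclidean norm.
Following~\cite{KSSS}, for $H>1$ we put
\begin{align*}
\rho_n(H;\Z)&=\sup_{\xb\in\R^n,\ \|\xb\|\le H}\
  \inf_{\vb\in\cM_n(\Z)}\|\xb-\vb\|,\\
\mu_n(H;\cO_K)&=\sup_{\xb\in\C^n,\ \|\xb\|\le H}\
  \inf_{\vb\in\cM_n(\cO_K)}\|\xb-\vb\|.
\end{align*}
Considering $\xb=\mathbf 0$ on the one hand and $\vb=(1,\ldots,1)$ on the
other, we see that
\begin{equation}\label{eq:trivial}
\rho_n(H;\Z),\ \mu_n(H;\cO_K)\in[1,H+\sqrt n\,].
\end{equation}
Let
$$
C_0(n)=\frac{n(n-1)}{2}-1 .
$$

\begin{theorem}\label{thm:Z}
For $n\ge2$ and $H\ge3$,
$$
\frac{H}{(\log H)^{C_0(n)}}\ll\rho_n(H;\Z)\ll
H\left(\frac{\log\log H}{\log H}\right)^{n-2}.
$$
\end{theorem}

\begin{theorem}\label{thm:K}
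For $n\ge3$ and $H\ge3$,
$$
\frac{H}{(\log H)^{C_0(n)}}\ll\mu_n(H;\cO_K)\ll
H\left(\frac{\log\log H}{\log H}\right)^{1/2}.
$$
The lower bound also holds for $n=2$.
\end{theorem}

Since $C_0(2)=0$, these theorems and~\eqref{eq:trivial} show that
$\rho_2(H;\Z)$ and $\mu_2(H;\cO_K)$ have exact order $H$ for $H>1$, as
in~\cite{KSSS}. For $n\ge3$, where $H$ is necessarily understood to be
not too small, the lower bounds of~\cite{KSSS} have an unspecified
effective exponent $C_0(n)$. The upper bounds there exceed ours by the
factors $\log\log H$ and $(\log\log H)^{1/2}$, respectively. In
Section~\ref{sec:more}, which is not used elsewhere, we also replace the
exponent $1/2$ in Theorem~\ref{thm:K} by $(n-2)/2$.

For the lower bounds with $n\ge3$, the hole in~\cite{KSSS} is centred at
a vector of prime powers. It is shown to be empty by combining the
bounds of Loxton and van der Poorten~\cite{LvdP,vdPL} for multiplicative
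relations with Tijdeman's gap theorem~\cite{Tij}, which rests on Baker's
theory of linear forms in logarithms. The case $n=2$ has separate proofs.
We centre the hole near the diagonal instead, at a point for which
$$
\log(x_1/x_n),\ \ldots,\ \log(x_{n-1}/x_n),\ \log x_n
$$
increase rapidly. In a relation with small coefficients, the last term
present would then outweigh all the others. This one argument covers all
$n\ge2$ and both rings.

For the upper bounds we keep three ideas from~\cite{KSSS}: placing the
coordinates in a group of rank less than $n$, using the scales $q^{-j}$
on the real line, and using a slowly expanding spiral in the plane.
In~\cite{KSSS} the group is fitted to the vector $\xb$ through several
successive roundings, whose errors must be combined. We write down a
single group for all $\xb$. It contains $2$, and its generators have
powers of $2$ as denominators, so clearing denominators does not raise
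the rank. No generator has to be rounded, and each coordinate is
approximated separately.

\section{Preliminaries}

\subsection{A criterion for multiplicative independence}

That dependent numbers satisfy a relation with small exponents is a
well-known principle (see~\cite{LvdP,vdPL}). Over $\Q$, the standard
argument by Cramer's rule gives all that we need.

\begin{lemma}\label{lem:indep}
Let $w_1,\ldots,w_n>1$ be rational numbers, and suppose that all
exponents in their prime factorisations have absolute value at most $E$.
If
\begin{equation}\label{eq:growth}
\log w_{j+1}>(nE)^j\log w_j,\qquad j=1,\ldots,n-1,
\end{equation}
then $w_1,\ldots,w_n$ are multiplicatively independent.
\end{lemma}

\begin{proof}
Note that $E\ge1$, so the $w_j$ increase. Let $\eb_j\ne\mathbf 0$ be the
vector of exponents of $w_j$. If the $w_j$ are dependent, there is a
least $r$, with $1\le r<n$, such that
$$
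\eb_{r+1}=c_1\eb_1+\cdots+c_r\eb_r
$$
for some rational $c_1,\ldots,c_r$. By minimality, the integer matrix
with columns $\eb_1,\ldots,\eb_r$ has a non-zero $r\times r$ minor. This
minor has absolute value at least $1$, so Cramer's rule gives
$|c_j|\le r!\,E^r$. Since $r\cdot r!\le n^r$, we obtain
$$
\log w_{r+1}=\sum_{j=1}^r c_j\log w_j\le (nE)^r\log w_r,
$$
contrary to~\eqref{eq:growth}.
\end{proof}

\subsection{Approximation by products of powers}

The next lemma is the greedy factorisation behind the radix method for
computing logarithms, which goes back to Briggs~\cite{Br}.

\begin{lemma}\label{lem:greedy}
Let $q\ge2$ and $r\ge1$ be integers, and put $g_j=1+q^{-j}$, so that
$g_0=2$. For every real $y\ge1$ there are non-negative integers
$a_0,\ldots,a_r$, with $a_1,\ldots,a_r<q$, such that
$u=g_0^{a_0}\cdots g_r^{a_r}$ satisfies
$$
1\le y/u<1+q^{-r}.
$$
\end{lemma}

\begin{proof}
Divide $y$ by $g_0$ as many times as possible without going below $1$.
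Then do the same with $g_1,\ldots,g_r$ in turn, and let $a_j$ be the
number of divisions by $g_j$. After stage $j$ the quotient lies in
$[1,g_j)$. For $j\ge1$ we have $g_j^q\ge1+q\cdot q^{-j}=g_{j-1}$, and
hence $a_j<q$.
\end{proof}

In the plane we use the powers of $1+it$, a variant of the spirals
in~\cite[Sections~3.2 and~4.4]{KSSS}.

\begin{lemma}\label{lem:spiral}
There is an absolute positive integer $C$ with the following property.
For $0<t\le1$ and any non-zero $z\in\C$, there is a non-zero integer $a$
such that
$$
z=(1+it)^a\exp(w)\qquad\text{with}\quad |w|\le Ct .
$$
If $1\le|z|<2$, then we can take $0<a\le Ct^{-2}$.
\end{lemma}

\begin{proof}
Write $1+it=\exp(\sigma+i\vartheta)$, where
$$
\sigma=\tfrac12\log(1+t^2)\in[t^2/4,t^2/2],\qquad
\vartheta=\arctan t\in[t/2,t].
$$
Put $b=\sigma^{-1}\log|z|$. Then $z=\exp(b\sigma+ic\vartheta)$ for some
$c\in[b,b+2\pi/\vartheta)$. Let $a$ be the least non-zero integer greater
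than $c$. We have $0<a-c\le2$ and $0<a-b\ll1/t$, so
$$
w=(b-a)\sigma+i(c-a)\vartheta\ll t .
$$
If $1\le|z|<2$, then $0\le b\ll t^{-2}$, and thus $0<a\ll t^{-2}$.
\end{proof}

\section{Proof of the Density Theorem}

It is enough to approximate vectors $\xb\in F^n$ with no zero coordinate.
Given $\varepsilon>0$, there are a non-zero $\lambda\in F$ and non-zero
integers $a_1,\ldots,a_n$ such that
\begin{equation}\label{eq:dense}
|\lambda^{a_j}-x_j|<\varepsilon,\qquad j=1,\ldots,n.
\end{equation}
For $F=\C$, this is Lemma~\ref{lem:spiral} with $t$ small. For $F=\R$,
take $\lambda=-e^t$ with $t>0$ small, and let $a_j$ be the least non-zero
integer greater than $t^{-1}\log|x_j|$ for which $(-1)^{a_j}x_j>0$; then
$1<\lambda^{a_j}/x_j\le e^{4t}$.

With the $a_j$ fixed, \eqref{eq:dense} is an open condition on
$\lambda\ne0$, so some non-zero $\lambda\in S$ satisfies it. Then
$(\lambda^{a_1},\ldots,\lambda^{a_n})\in\cM_n(S)$, which proves
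Theorem~\ref{thm:dense}. \qed

\section{Proofs of the Covering Radius Bounds}

By~\eqref{eq:trivial}, we may assume that $H$ is large in terms of $n$
and $K$.

\subsection{The lower bounds in Theorems~\ref{thm:Z} and~\ref{thm:K}}

Let $n\ge2$, and let $R$ be $\Z$ or $\cO_K$. In either case, $|v|^2$ is a
positive integer for every non-zero $v\in R$.

Put $X=H/(2n)$ and $E=3\log H$, and define
$$
t_n=\log X,\qquad t_j=\frac{t_{j+1}}{(4nE)^j},\quad j=n-1,\ldots,1 .
$$
Then $0<t_1\le t_j<1/2$ for $j<n$, so the point
$$
\xb=(Xe^{t_1},\ldots,Xe^{t_{n-1}},X)
$$
has coordinates in $[X,2X]$ and norm at most $H$.

Suppose that $\vb\in\cM_n(R)$ and $\|\xb-\vb\|\le t_1X/8$. Then
$|v_j|\le H$ for each $j$. Moreover, as $|\log y|\le2|y-1|$ for
$y\ge1/2$, we have
\begin{equation}\label{eq:close}
\bigl|\log|v_j|-\log x_j\bigr|\le t_1/4,\qquad j=1,\ldots,n.
\end{equation}
Consider the rational numbers
$$
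w_j=|v_j|^2/|v_n|^2\quad(j<n),\qquad w_n=|v_n|^2 .
$$
They are multiplicatively dependent, because the relation
$v_1^{k_1}\cdots v_n^{k_n}=1$ gives
$$
w_1^{k_1}\cdots w_{n-1}^{k_{n-1}}w_n^{k_1+\cdots+k_n}=1 .
$$
Their numerators and denominators are at most $H^2<2^E$, so the exponents
in their factorisations have absolute value at most $E$.
By~\eqref{eq:close} we have $|\log w_j-2t_j|\le t_1$, and hence
$t_j\le\log w_j\le3t_j$, for $j=1,\ldots,n$. Thus all the $w_j$ exceed
$1$, and
$$
\log w_{j+1}\ge(4nE)^jt_j>(nE)^j\log w_j,\qquad j=1,\ldots,n-1 .
$$
This contradicts Lemma~\ref{lem:indep}. Therefore the distance from $\xb$
to $\cM_n(R)$ is at least
$$
\frac{t_1X}{8}=\frac{X\log X}{8(4nE)^{n(n-1)/2}}
\gg\frac{H}{(\log H)^{C_0(n)}},
$$
as claimed. \qed

\subsection{The upper bound in Theorem~\ref{thm:Z}}

The case $n=2$ is contained in~\eqref{eq:trivial}, so let $n\ge3$. Let
$q$ be the largest power of $2$ with $2n^2q\le\log H/\log\log H$, and let
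$\Gamma$ be the multiplicative group generated by
$$
-1,\quad 2,\quad 1+q^{-1},\quad\ldots,\quad 1+q^{-(n-2)}.
$$
Its rank is at most $n-1$, so any $n$ of its elements are
multiplicatively dependent. It therefore suffices to approximate a single
real number $x$, with $|x|\le H$, by an element $v$ of $\Gamma\cap\Z$.

Put $D=q^{n^2q}$. This is a power of $2$, so $D\in\Gamma$. Also
$D\le H^{1/2}$, because $q\le\log H$. If $|x|<D$, take $v=1$. Otherwise
apply Lemma~\ref{lem:greedy} with $y=|x|/D$ and $r=n-2$, and take
$v=\pm Du\in\Gamma$ with the sign of $x$. The denominator of $u$ divides
$q^{a_1+2a_2+\cdots+ra_r}$, which divides $D$, so $v\in\Z$. In both cases
$$
|x-v|\le 2D+\frac{H}{q^{n-2}}
\ll H\left(\frac{\log\log H}{\log H}\right)^{n-2},
$$
which completes the proof of Theorem~\ref{thm:Z}. \qed

\subsection{The upper bound in Theorem~\ref{thm:K}}

Write $K=\Q(\tau)$, where $\tau=i\sqrt d$ and $d$ is a positive integer.
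With $C$ as in Lemma~\ref{lem:spiral}, let $m$ be the largest power of
$2$ with $Cm^2\le\log H/\log\log H$. Let $\Gamma$ be generated by $2$ and
$1+\tau/m$. As $n\ge3$, it again suffices to approximate a single
$x\in\C$, with $|x|\le H$, by an element $v$ of $\Gamma\cap\cO_K$.

Put $D=m^{Cm^2}$. This is a power of $2$, and $D\le H^{1/2}$ because
$m^2\le\log H$. If $|x|<D$, take $v=1$. Otherwise write $x=2^sz$ with
$s\in\Z$ and $1\le|z|<2$, so that $D$ divides $2^s$. Apply
Lemma~\ref{lem:spiral} to $z$ with $t=\sqrt d/m$, and take
$v=2^s(1+\tau/m)^a$. Since $0<a\le Cm^2$, we have $v\in\cO_K$. In both
cases
$$
|x-v|\ll D+\frac Hm\ll H\left(\frac{\log\log H}{\log H}\right)^{1/2},
$$
which completes the proof of Theorem~\ref{thm:K}. \qed

\section{The exponent in the upper bound of Theorem~\ref{thm:K}}
\label{sec:more}

The last proof uses two generators, although $n-1$ are allowed. Using all
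of them gives a saving which grows with $n$.

\begin{theorem}
For $n\ge3$ and $H\ge3$,
$$
\mu_n(H;\cO_K)\ll H\left(\frac{\log\log H}{\log H}\right)^{(n-2)/2}.
$$
\end{theorem}

\begin{proof}
Let $\tau$ be as above and let $m$ be a large power of $2$. Define sets
$G_r$ with $r$ elements by $G_0=\emptyset$, $G_1=\{1+\tau/m\}$ and
$$
G_r=G_{r-2}\cup\{1+m^{-r},\,1+\tau m^{-r}\},\qquad r\ge2 .
$$
We claim that, for $0\le r\le n-2$, every $z$ with $1\le|z|<2$ can be
written as
\begin{equation}\label{eq:refine}
z=\exp(w)\prod_{g\in G_r}g^{a_g},\qquad
a_g\in\Z,\quad a_g\ll m^2,\quad w\ll m^{-r}.
\end{equation}
This is clear for $r=0$, and it follows from Lemma~\ref{lem:spiral} for
$r=1$. For $r\ge2$, start from the representation for $r-2$, in which
$w\ll m^{2-r}$. Choose a point $a+b\tau$ of the lattice $\Z+\Z\tau$
within $O(1)$ of $m^rw$. Then $a,b\ll m^2$, and
$$
w-a\log(1+m^{-r})-b\log(1+\tau m^{-r})\ll m^{-r}+m^{2-2r}\ll m^{-r}.
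$$
The claim follows by induction.

Now take $r=n-2$. Let $A\ll m^2$ be an integer which bounds all the
$|a_g|$ in~\eqref{eq:refine}, uniformly in $z$, and put
$$
D=\prod_{g\in G_r}(m^{2r}g)^A .
$$
Since $m^rg\in\cO_K$ and $0\le A+a_g\le2A$, we have
$D\prod_g g^{a_g}\in\cO_K$. Since $\log|D|\ll m^2\log m$, for large $H$
we can choose $m$ with $m^2\gg\log H/\log\log H$ and $|D|\le H^{1/2}$.

Let $|x|\le H$. If $|x|<|D|$, take $v=1$. Otherwise write $x=2^sDz$ with
an integer $s\ge0$ and $1\le|z|<2$, and take $v=2^sD\prod_g g^{a_g}$ with
the exponents from~\eqref{eq:refine}. Then $v\in\cO_K$ and
$$
|x-v|\ll H^{1/2}+Hm^{-(n-2)}.
$$
All these $v$ lie in the group generated by $2$ and $G_{n-2}$, whose rank
is at most $n-1$. Applying this to each coordinate proves the theorem.
\end{proof}

\end{document}
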